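\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bE{\mathbb E}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cP{\mathcal P}
\newcommand\cx{\preccurlyeq_{cx}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title{Entropy-minimising and numeraire-invariant martingales with given marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among the martingales in $\bR^d$ with given laws at times $0$ and $1$, we look for the one whose volatility matrix has the largest determinant, averaged on a logarithmic or a power scale. The logarithmic case is the minimisation of the specific entropy functional, that is, Aldous' most exciting game with arbitrary marginals. These criteria do not penalise jumps, so even the existence of a continuous optimiser is in question.

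We solve the problem for square integrable marginals in every dimension. We give a necessary and sufficient condition for the minimal entropy to be finite, and show that there is then exactly one optimiser, which is a Markov diffusion. The proof uses a change of numeraire, under which one power of the determinant is invariant. For this power we obtain an interpolation between multi-asset price distributions which does not depend on the unit of account and needs only first moments. We find the corresponding optimal game with $d+1$ players in closed form. For outcomes in a general convex body, we identify its value with the Cheng--Yau affine sphere.
\end{abstract}

\section{Introduction}

By Strassen's theorem \cite{St65}, two probability measures $\mu,\nu$ on $\bR^d$ are the initial and terminal laws of a martingale exactly when they are in convex order. There are usually many such martingales, and one would like to single out a natural one. In finance, the marginals encode option prices at two maturities and the chosen martingale is the calibrated model. The best understood choice is the stretched Brownian motion of \cite{BBHK20,BBST26}, which solves the martingale Benamou--Brenier problem: it maximises the average trace of the volatility matrix.

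A second choice follows Schr\"odinger and minimises an entropy relative to Brownian motion. Martingales with different volatilities have singular laws, so the relative entropy has to be rescaled. Gantert's specific relative entropy \cite{Ga91}, extended to several dimensions in \cite{BaBe24}, leads to the problem
\begin{equation}\label{eq:E}\tag{E-mBB}
\inf_{\substack{M_0\sim\mu,\ M_1\sim\nu\\ d\langle M\rangle_t=a_t\,dt}}\ \frac12\,\bE\left[\int_0^1\big(\tr a_t-d-\log\det a_t\big)\,dt\right],
\end{equation}
posed over continuous martingales. We work throughout with this integral functional, rather than with the scaling limit which motivates it. Entropic criteria for volatility calibration go back to \cite{AFHS97}; see \cite{BCHLV24} for a recent treatment.

A special case of \eqref{eq:E} is Aldous' question about the most exciting game \cite{Al}. There $M$ is the vector of winning probabilities, $\mu$ is a point mass and $\nu$ sits on the vertices of a simplex. It was solved for two players by Backhoff and Beiglb\"ock \cite{BB24}. Backhoff, Wang and Zhang \cite{BWZ24} solved it for $d+1$ players, through a detailed analysis of a Monge--Amp\`ere equation on the simplex. For general marginals in dimension $d\ge2$ it has, to our knowledge, remained open whether \eqref{eq:E} has a minimiser and whether it is unique. The trace term is fixed by the marginals, and the remaining term does not prevent the quadratic variation from concentrating in time. A minimising sequence could therefore develop jumps. The general existence theorems of \cite{TaTo13,HuTr19} require a coercivity which is absent here.

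Our approach comes from Backhoff, Loeper and Ob\l\'oj \cite{BLO24}. They weight the law of a positive martingale $S$ by $S_1$ and pass to $1/S$. This turns the geometric martingale Benamou--Brenier problem into the arithmetic one. In $\bR^d$, such a change of numeraire is a projective map, and its Jacobian is proportional to the numeraire raised to the power $-(d+1)$. Consequently the problem
\begin{equation}\label{eq:P}\tag{P-mBB}
\mathbf P_{\mu,\nu}=\sup_{\substack{M_0\sim\mu,\ M_1\sim\nu\\ d\langle M\rangle_t=a_t\,dt}}\bE\left[\int_0^1(\det a_t)^{\frac1{2d+2}}\,dt\right]
\end{equation}
is mapped to \emph{itself} by every change of numeraire. We use this invariance in three ways. First, it yields an estimate which rules out jumps, for \eqref{eq:P} and for \eqref{eq:E} alike, and so settles both problems. Second, it gives a calibrated model for $d+1$ currencies which is the same whichever currency is domestic. Third, it leads to a closed-form optimal game. For $d=1$ this game was found by Backhoff and Zhang \cite{BZ26}, who studied all powers of the volatility for two players and noticed that the square root is exceptionally tractable. The invariance explains their observation.

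The change of numeraire was introduced to martingale transport by Campi, Laachir and Martini \cite{CLM17}, and extended to weak and continuous-time problems by Beiglb\"ock, Pammer and Riess \cite{BPR24}. We also use two classical tools: zonoids of probability measures, see \cite{KoMo98}, and the control representation of Monge--Amp\`ere equations, which goes back at least to Gaveau \cite{Gav77}.

\section{Preliminaries}

We let $\cP_q$ be the probability measures on $\bR^d$ with a finite moment of order $q$. The convex order is written $\cx$; it is enough to test it on Lipschitz convex functions. A \emph{martingale kernel} from $\mu$ to $\nu$ is a kernel $\pi$ such that $\mu\pi=\nu$ and $\pi_x$ has mean $x$ for $\mu$-a.e.\ $x$. One exists if and only if $\mu\cx\nu$ \cite{St65}. We call $(\mu,\nu)$ \emph{non-degenerate} if it has a martingale kernel such that, for $\mu$-a.e.\ $x$, $\pi_x$ is not concentrated on a hyperplane. This is necessary for the existence of a martingale from $\mu$ to $\nu$ with $\det a_t>0$.

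An \emph{It\^o martingale} is a continuous $\bR^d$-valued martingale $(M_t)_{t\in[0,1]}$, on any filtered probability space, with $d\langle M\rangle_t=a_t\,dt$. On an extension of the space, $dM_t=\sigma_t\,dB_t$, where $\sigma=a^{1/2}$ and $B$ is a $d$-dimensional Brownian motion; see \cite[Sec.~3.4]{KaSh91}. We put
\[
D_t(M)=(\det a_t)^{\frac1{2d+2}},\qquad \gamma=\frac d{2d+2}.
\]

An invertible $(d+1)\times(d+1)$ matrix $A$ defines an affine function $N$, the \emph{numeraire}, and a projective map $\Phi$, by
\[
A\begin{pmatrix}1\\x\end{pmatrix}=N(x)\begin{pmatrix}1\\ \Phi(x)\end{pmatrix}.
\]
For $d=1$, exchanging the two coordinates gives $N(x)=x$ and $\Phi(x)=1/x$, which is the transformation of \cite{BLO24}.

\begin{lemma}\label{lem:num}
Let $\mu\cx\nu$ in $\cP_1$ and suppose that $N>0$ $\nu$-a.e. Put $n=\int N\,d\nu$ and $A_\dag\rho=\Phi_\#(N\rho)/n$ for $\rho=\mu,\nu$. If $M$ is an It\^o martingale from $\mu$ to $\nu$, then $\Phi(M)$ is an It\^o martingale from $A_\dag\mu$ to $A_\dag\nu$ under $d\tilde\bP=n^{-1}N(M_1)\,d\bP$, and
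\begin{equation}\label{eq:inv}
\tilde\bE\left[\int_0^1D_t(\Phi(M))\,dt\right]=\frac{|\det A|^{\frac1{d+1}}}{n}\,\bE\left[\int_0^1D_t(M)\,dt\right].
\end{equation}
This is a bijection between the two sets of martingale laws. If $(\mu,\nu)$ is non-degenerate, then so is $(A_\dag\mu,A_\dag\nu)$.
\end{lemma}

\begin{proof}
The density process of $\tilde\bP$ is $N(M_t)/n$, which is strictly positive. Since $N\Phi$ is affine, $N(M)\Phi(M)$ is a $\bP$-martingale. Hence $\Phi(M)$ is a $\tilde\bP$-martingale, and it has the stated marginals. Its covariance rate is $\nabla\Phi\,a\,\nabla\Phi^\top$. Differentiating the definition of $\Phi$ gives
\[
A\begin{pmatrix}1&0\\x&I\end{pmatrix}=\begin{pmatrix}N&\nabla N^\top\\N\Phi&\Phi\nabla N^\top+N\nabla\Phi\end{pmatrix},
\qquad\text{so}\qquad \det\nabla\Phi=\frac{\det A}{N^{d+1}}.
\]
Thus $N(M_t)D_t(\Phi(M))=|\det A|^{1/(d+1)}D_t(M)$, which gives \eqref{eq:inv}. The inverse transformation is the one associated with $A^{-1}$. Finally, a martingale kernel $\pi$ is mapped to the martingale kernel $\tilde\pi_{\Phi(x)}=\Phi_\#(N\pi_x)/N(x)$, and $\Phi$ preserves hyperplanes.
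\end{proof}

We will measure the spread of $\rho\in\cP_1$, with mean $m$, by its zonoid
\[
Z_\rho=\left\{\int g(y)(y-m)\,\rho(dy):\ |g|\le1\right\}.
\]
This is the symmetric compact convex set with support function
\begin{equation}\label{eq:supp}
\max_{z\in Z_\rho}e\cdot z=\int|e\cdot(y-m)|\,\rho(dy).
\end{equation}
Let
\[
\Delta(\rho)=\max\big\{|\det(z_1,\dots,z_d)|:\ z_1,\dots,z_d\in Z_\rho\big\}.
\]
Then $\Delta(\rho)>0$ if and only if $\rho$ is not concentrated on a hyperplane. If $\rho\cx\rho'$, then $Z_\rho\subset Z_{\rho'}$ by \eqref{eq:supp}. Suppose in addition that $z_1,\dots,z_d$ attain $\Delta(\rho)>0$. By Cramer's rule, the coordinates of any $z\in Z_{\rho'}$ in this basis are at most $\Delta(\rho')/\Delta(\rho)$ in absolute value. Hence
\begin{equation}\label{eq:cramer}
Z_{\rho'}\subset d\,\frac{\Delta(\rho')}{\Delta(\rho)}\,Z_\rho .
\end{equation}

\section{Main results}

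We treat \eqref{eq:E} and \eqref{eq:P} as the two ends of one family. Let $f_p(r)=r^p$ for $0<p\le1$, let $f_0=\log$, and consider
\begin{equation}\label{eq:Dp}\tag{D$_p$}
\sup_{M_0\sim\mu,\ M_1\sim\nu}R_p(M),\qquad R_p(M)=\bE\left[\int_0^1f_p(D_t(M))\,dt\right],
\end{equation}
over It\^o martingales. For $p=1$ this is \eqref{eq:P}. For $\mu,\nu\in\cP_2$, the cost in \eqref{eq:E} equals
\[
\tfrac12\Big(\int|y|^2d\nu-\int|x|^2d\mu-d\Big)-(d+1)R_0(M),
\]
so \eqref{eq:E} is the case $p=0$. By the \emph{relaxed problem} we mean \eqref{eq:Dp} with $M_1\sim\nu$ replaced by $\Law(M_1)\cx\nu$.

\begin{theorem}\label{thm:main}
Let $\mu\cx\nu$ in $\cP_2$ and $p\in[0,1]$. If $p>0$, assume that $(\mu,\nu)$ is non-degenerate. If $p=0$, assume that some martingale kernel from $\mu$ to $\nu$ satisfies
\begin{equation}\label{eq:fin}
\int\log\Delta(\pi_x)\,\mu(dx)>-\infty .
\end{equation}
Then the following hold.
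\begin{enumerate}
\item[(i)] Problem \eqref{eq:Dp} has a finite value and an optimiser $M$, unique in distribution. It is also the only optimiser of the relaxed problem.
\item[(ii)] The optimiser is a Markov process, and
\[
dM_t=\sigma(t,M_t)\,dB_t
\]
for a measurable function $\sigma$ with symmetric positive definite values. It is adapted to the filtration generated by $M_0$ and $B$.
\end{enumerate}
If no martingale kernel satisfies \eqref{eq:fin}, then $R_0(M)=-\infty$ for every admissible $M$.
\end{theorem}

In particular, \eqref{eq:E} has a unique minimiser whenever its value is finite, and \eqref{eq:fin} says exactly when this happens. If $\mu$ is a point mass, the condition is just that $\nu$ is not concentrated on a hyperplane.

For price processes and $p=1$, no moments beyond the first are needed, and the solution does not depend on the numeraire.

\begin{theorem}\label{thm:inv}
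Let $\mu\cx\nu$ in $\cP_1$ be a non-degenerate pair concentrated on $[0,\infty)^d$. Then \eqref{eq:P} has a finite value and an optimiser, unique in distribution. It is a Markov process of the form $dM_t=\sigma(t,M_t)\,dB_t$. For every $A$ with $N>0$ $\nu$-a.e., the transformation of Lemma~\ref{lem:num} maps it to the unique optimiser for $(A_\dag\mu,A_\dag\nu)$.
\end{theorem}

Next we consider games. Let $K\subset\bR^d$ be a convex body, whose extreme points are the possible outcomes. Cheng and Yau \cite{ChYa77} proved that there is a unique concave function $u$, continuous on $K$, smooth and positive in its interior, such that
\begin{equation}\label{eq:CY}
\det(-\nabla^2u)=u^{-(d+2)}\ \text{ in }\operatorname{int}K,\qquad u=0\ \text{ on }\partial K.
\end{equation}
It describes the hyperbolic affine sphere asymptotic to the cone over $K$; see \cite{Lo10}. We write $h=-\nabla^2u/u$ for the affine metric of this hypersurface.

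\begin{theorem}\label{thm:game}
Let $x\in\operatorname{int}K$. Among It\^o martingales which start at $x$ and end in the extreme points of $K$, the maximum of $R_1$ is $(d+1)^{-\gamma}u(x)$. The optimiser is unique in distribution, stays in $\operatorname{int}K$ before time $1$, and solves
\begin{equation}\label{eq:sde}
dM_t=\frac{h(M_t)^{-1/2}}{\sqrt{(d+1)(1-t)}}\,dB_t .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:simplex}
Let $K$ be the simplex of winning probabilities $(x_0,\dots,x_d)$, with coordinates $x_1,\dots,x_d$. The value of the game is
\[
(d+1)^{\frac1{2d+2}}\,(x_0x_1\cdots x_d)^{\frac1{d+1}},
\]
and, with $W$ a $(d+1)$-dimensional Brownian motion, the optimiser is
\begin{equation}\label{eq:wonham}
dM^i_t=\frac{M^i_t}{\sqrt{1-t}}\Big(dW^i_t-\sum_{j=0}^dM^j_t\,dW^j_t\Big),\qquad i=0,\dots,d.
\end{equation}
\end{corollary}

Section~\ref{sec:pde} derives Theorem~\ref{thm:game} and Corollary~\ref{cor:simplex} from Theorem~\ref{thm:main}. Section~\ref{sec:proof}, which does not use Section~\ref{sec:pde}, contains the main part of the proof of Theorem~\ref{thm:main}. Section~\ref{sec:structure} completes it with the Markov property and proves Theorem~\ref{thm:inv}.

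\section{A Monge--Amp\`ere perspective on optimal games}\label{sec:pde}

On the simplex, invariance already determines the value up to a constant. Indeed, the change of numeraire which divides the $i$-th barycentric coordinate by $x_i$ preserves the simplex and sends $x$ to the barycentre. By \eqref{eq:inv}, the value is proportional to the geometric mean of $x_0,\dots,x_d$. For a general body, the function $u$ takes the place of the geometric mean.

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Let $V(t,y)=(d+1)^{-\gamma}(1-t)^{1-\gamma}u(y)$. For a positive semidefinite matrix $a$, put $b=(d+1)(1-t)\,h^{1/2}a\,h^{1/2}$. Equation \eqref{eq:CY} says that $\det h=u^{-(2d+2)}$. Therefore
\begin{align*}
\delta(t,y,a)&:=-\partial_tV-\tfrac12\tr(a\nabla^2V)-(\det a)^{\frac1{2d+2}}\\
&=\frac{u(y)}{((d+1)(1-t))^{\gamma}}\left[\frac{\tr b+d+2}{2d+2}-(\det b)^{\frac1{2d+2}}\right].
\end{align*}
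Apply the inequality of arithmetic and geometric means to the $d$ eigenvalues of $b$ together with $d+2$ ones. It gives $\delta\ge0$, with equality only for $b=I$.

Let $M$ be any $K$-valued It\^o martingale starting at $x$, and let $\tau$ be the minimum of $1$ and its hitting time of $\partial K$. After $\tau$ the martingale stays in a supporting hyperplane of $K$, so $D_t(M)=0$ for a.e.\ $t>\tau$. Let
\[
\tau_k=\inf\{t:u(M_t)\le1/k\}\wedge(1-1/k).
\]
Then $\tau_k\uparrow\tau$ and $V(\tau_k,M_{\tau_k})\to0$ boundedly. It\^o's formula up to $\tau_k$ and monotone convergence give
\begin{equation}\label{eq:verif}
R_1(M)=V(0,x)-\bE\left[\int_0^\tau\delta(t,M_t,a_t)\,dt\right].
\end{equation}

The coefficient in \eqref{eq:sde} is smooth on $[0,1)\times\operatorname{int}K$, so the equation has a unique solution until it leaves this set. This solution is a bounded local martingale, so it converges at the exit time. Keeping it constant afterwards defines a $K$-valued It\^o martingale $M$ with $R_1(M)=V(0,x)$. By \eqref{eq:verif}, it is optimal among all $K$-valued It\^o martingales starting at $x$, and every optimiser solves \eqref{eq:sde} up to $\tau$.

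It remains to show that $\tau=1$ and that $M_1$ is an extreme point. By Choquet theory \cite{Ph01}, there is a law $\nu$ carried by the extreme points of $K$ with $\Law(M_1)\cx\nu$. Since $R_1(M)>0$, the pair $(\delta_x,\nu)$ is non-degenerate. Every martingale admissible for its relaxed problem is $K$-valued, so $M$ is an optimiser of that problem. Theorem~\ref{thm:main} gives $M_1\sim\nu$ and $D_t(M)>0$ a.e. The latter forces $\tau=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simplex}]
Let $u=\sqrt{d+1}\,(x_0\cdots x_d)^{1/(d+1)}$. For a tangent vector $\xi$, the form $h(\xi,\xi)$ is the variance of the numbers $\xi_i/x_i$ under the uniform law on $\{0,\dots,d\}$. In the coordinates $z_i=\log(x_i/x_0)$, it therefore has the matrix
\[
\frac1{d+1}\Big(I-\frac{\mathbf 1\mathbf 1^\top}{d+1}\Big)=\frac1{d+1}\big(I+\mathbf 1\mathbf 1^\top\big)^{-1}.
\]
The Jacobian of $x\mapsto z$ is $(x_0\cdots x_d)^{-1}$. In the original coordinates we get
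\[
\det h=(d+1)^{-(d+1)}(x_0\cdots x_d)^{-2}=u^{-(2d+2)},
\]
so $u$ solves \eqref{eq:CY}. This gives the value. Equation \eqref{eq:sde} describes the martingale whose $z$-coordinates have covariance rate $(I+\mathbf 1\mathbf 1^\top)/(1-t)$. This is the case for \eqref{eq:wonham}, where the martingale part of $dz_i$ is $(dW^i-dW^0)/\sqrt{1-t}$.
\end{proof}

\section{Existence and uniqueness via a change of measure}\label{sec:proof}

The relaxed problem turns out to be a concave maximisation over a convex set. The difficulty is to show that its optimiser reaches $\nu$, instead of leaving a jump to be made at time $1$. For this we prove that, up to constants, the best reward available within a terminal law $\rho$ depends only on $\Delta(\rho)$.

By a \emph{Wiener basis} we mean a space carrying $\xi\sim\mu$ and an independent $d$-dimensional Brownian motion $B$, with the augmented filtration $(\cF_t)$ they generate. Every $\bR^d$-valued martingale on it has the form $M_0+\int\sigma\,dB$, with $\sigma$ not necessarily symmetric, and $D_t(M)=|\det\sigma_t|^{1/(d+1)}$.

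\begin{lemma}\label{lem:up}
Let $M$ be a martingale on a Wiener basis, let $t<1$, and let $\rho_t$ be the conditional law of $M_1$ given $\cF_t$. With $C_d=2^d(1+d/2)$,
\[
\frac1{1-t}\,\bE\left[\int_t^1f_p(D_s(M))\,ds\,\Big|\,\cF_t\right]\le f_p\Big(C_d\,(1-t)^{-\gamma}\Delta(\rho_t)^{\frac1{d+1}}\Big).
\]
\end{lemma}

\begin{proof}
By Jensen's inequality it suffices to treat $p=1$. Freeze $\xi$ and the path of $B$ up to time $t$, and rescale $[t,1]$ to $[0,1]$. This accounts for the factor $(1-t)^{-\gamma}$, and reduces the claim to $t=0$ and $M_0=0$. Write $\rho=\Law(M_1)$.

If $\Delta(\rho)=0$, then $M$ stays in a hyperplane and $D(M)=0$. Otherwise, note that a linear map multiplies $\Delta(\rho)$ and $D(M)^{d+1}$ by the same factor. We may thus assume that $\Delta(\rho)=1$ is attained by the standard basis. By Cramer's rule, $Z_\rho\subset[-1,1]^d$. By \eqref{eq:supp}, this means that $\bE|M^i_1|\le1$ for each $i$.

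Write $M^i=X^{i,+}-X^{i,-}$, where $X^{i,\pm}_s=\bE[(M^i_1)^\pm|\cF_s]$. These martingales are non-negative and start at values at most $1/2$. The determinant is linear in each row and $r\mapsto r^{1/(d+1)}$ is subadditive. Hence
\[
D_s(M)\le\sum_{\epsilon\in\{+,-\}^d}D_s(X^\epsilon),\qquad X^\epsilon=(X^{1,\epsilon_1},\dots,X^{d,\epsilon_d}).
\]
Apply Lemma~\ref{lem:num} to $X^\epsilon$, with $N(x)=1+x_1+\dots+x_d$ and $\Phi(x)=x/N(x)$. Here $\det A=1$ and $n\le1+d/2$. The $\tilde\bP$-martingale $Y=\Phi(X^\epsilon)$ satisfies $|Y|\le1$. If $\tilde a$ is its covariance rate, then $D_s(Y)\le(\tr\tilde a_s)^\gamma$, and so
\[
\bE\left[\int_0^1D_s(X^\epsilon)\,ds\right]=n\,\tilde\bE\left[\int_0^1D_s(Y)\,ds\right]\le n\left(\tilde\bE\left[\int_0^1\tr\tilde a_s\,ds\right]\right)^{\gamma}\le n .
\]
Summing over $\epsilon$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:low}
On a Wiener basis, let $t<1$ and let $\rho$ be an $\cF_t$-measurable random law with $\bE[\int|y|\,\rho(dy)]<\infty$ and with mean $m$. There is a martingale $(M'_s)_{s\in[t,1]}$ with $M'_t=m$ and $\Law(M'_1|\cF_t)\cx\rho$ such that, with $c_d=(2de^2)^{-d/(d+1)}$,
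\[
\frac1{1-t}\,\bE\left[\int_t^1f_p(D_s(M'))\,ds\,\Big|\,\cF_t\right]\ge f_p\Big(c_d\,(1-t)^{-\gamma}\Delta(\rho)^{\frac1{d+1}}\Big).
\]
Moreover, $D_s(M')>0$ on $\{\Delta(\rho)>0\}$.
\end{lemma}

\begin{proof}
By the measurable maximum theorem, we can choose $\cF_t$-measurable $z_1,\dots,z_d\in Z_\rho$ attaining $\Delta(\rho)$. Let $G^i=(B^i_1-B^i_t)/\sqrt{1-t}$ and
\[
M'_s=m+\frac1{2d}\sum_{i=1}^d\bE[\tanh G^i\,|\,\cF_s]\,z_i .
\]
Fix a realisation of $\rho$. We have $z_i=\int g_i(y)(y-m)\rho(dy)$, where, after subtracting a constant, $\int g_i\,d\rho=0$ and $|g_i|\le2$. For $r\in[-1,1]^d$, the measure $(1+\frac1{2d}\sum r_ig_i)\rho$ is a probability with mean $m+\frac1{2d}\sum r_iz_i$. For convex Lipschitz $\varphi$, Jensen's inequality gives
\[
\varphi\Big(m+\frac1{2d}\sum_ir_iz_i\Big)\le\int\varphi\,\Big(1+\frac1{2d}\sum_ir_ig_i\Big)d\rho .
\]
Averaging over the centred variables $r_i=\tanh G^i$ shows that $\Law(M'_1|\cF_t)\cx\rho$.

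Next, with $w^i_s=\bE[\cosh^{-2}G^i\,|\,\cF_s]>0$, we have
\[
D_s(M')^{d+1}=(2d)^{-d}(1-t)^{-d/2}\,\Delta(\rho)\prod_iw^i_s .
\]
Also $\bE[\log w^i_s|\cF_t]\ge-2\,\bE[\log\cosh G^i]\ge-2$. This proves the inequality for $p=0$. For $p>0$ it follows by Jensen's inequality, since $f_p\circ\exp$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for the Markov structure]
On positive semidefinite matrices, let $\ell(\sigma)=f_p((\det\sigma)^{1/(d+1)})$. This function is upper semicontinuous, non-decreasing, and at most $C(1+|\sigma|)$. By Minkowski's determinant inequality, $\det^{1/d}$ is concave, and it is affine on a segment starting at a positive definite matrix only if the segment lies on a ray from the origin. The function $r\mapsto f_p(r^{d/(d+1)})$ is increasing and strictly concave. Hence $\ell$ is concave, and
\begin{equation}\label{eq:strict}
\ell\Big(\frac{\sigma+\sigma'}2\Big)>\frac{\ell(\sigma)+\ell(\sigma')}2\qquad\text{if }\det\sigma>0\text{ and }\sigma'\ne\sigma .
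\end{equation}

Fix a Wiener basis. Let $\cC$ be the set of progressive, square integrable, positive semidefinite matrix processes $\sigma$ such that
\[
\Law\Big(\xi+\int_0^1\sigma_s\,dB_s\Big)\cx\nu .
\]
For $\sigma\in\cC$ we write $R_p(\sigma)=\bE[\int_0^1\ell(\sigma_s)\,ds]$.

\medskip\noindent\emph{Step 1: reduction to $\cC$.}
Let $M$ be admissible for the relaxed problem, on any space. It is square integrable, and we write $dM=\sigma\,dB$ with $\sigma=a^{1/2}$. Let $(\cG_t)$ be the augmented filtration of $(M_0,B)$, and let $\hat\sigma$ be a progressive version of $\bE[\sigma_t|\cG_t]$. Then
\begin{equation}\label{eq:proj}
\hat M_1:=M_0+\int_0^1\hat\sigma_s\,dB_s=\bE[M_1|\cG_1].
\end{equation}
Indeed, both sides have the same inner products with $\cG_0$-measurable variables and with integrals of $\cG$-progressive processes against $B$, and these span $L^2(\cG_1)$. As a functional of $(M_0,B)$, the process $\hat\sigma$ therefore belongs to $\cC$. Jensen's inequality gives $R_p(\hat\sigma)\ge R_p(M)$. So the value of the relaxed problem is $\sup_\cC R_p$. Note also that if $\sigma$ is positive definite a.e., then so is $\hat\sigma$.

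\medskip\noindent\emph{Step 2: the problem on $\cC$ has a unique maximiser.}
The set $\cC$ is convex, because the test functions are convex. It is closed and bounded in $L^2$ by It\^o's isometry, hence weakly compact. The functional $R_p$ is concave and bounded above on $\cC$. It is upper semicontinuous in $L^2$ by Fatou's lemma, hence weakly upper semicontinuous. So it has a maximiser $\sigma^*$.

Let $\pi$ be the kernel in the assumption of the theorem. Apply Lemma~\ref{lem:low} with $t=0$ and $\rho=\pi_\xi$, and then Step 1. This gives $\sigma^0\in\cC$ with $R_p(\sigma^0)>-\infty$ and $\det\sigma^0>0$ a.e. In particular, the maximum is finite.

We claim that $\det\sigma^*>0$ a.e. For $p=0$ this follows from finiteness. For $p>0$, put $q=pd/(d+1)<1$. Since $\ell$ is monotone and homogeneous of degree $q$,
\[
\ell\big((1-\varepsilon)\sigma^*+\varepsilon\sigma^0\big)\ge(1-\varepsilon)\,\ell(\sigma^*)+\varepsilon^{q}\,\ell(\sigma^0)\,\mathbf 1_{\{\det\sigma^*=0\}} .
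\]
If $\{\det\sigma^*=0\}$ had positive measure, this would contradict optimality for small $\varepsilon$. The claim and \eqref{eq:strict} show that $\sigma^*$ is the only maximiser.

\medskip\noindent\emph{Step 3: the maximiser has terminal law $\nu$.}
Let $M=\xi+\int\sigma^*dB$, and let $\kappa$ be a martingale kernel from $\Law(M_1)$ to $\nu$. For $t<1$, put
\[
\rho_t=\Law(M_1|\cF_t),\qquad \nu_t=\rho_t\kappa .
\]
Both random laws have mean $M_t$. We have $\rho_t\cx\nu_t$, and the average of $\nu_t$ is $\nu$. Since $D(M)>0$ a.e., Lemma~\ref{lem:up} with $p=1$ gives $\Delta(\rho_t)>0$ a.s.

Let $L=(C_d/c_d)^{d+1}$, and consider the event
\[
H=\{\Delta(\nu_t)>L\,\Delta(\rho_t)\}\in\cF_t .
\]
On $H$, replace $M$ after time $t$ by the martingale of Lemma~\ref{lem:low} for $\rho=\nu_t$. The conditional law of the new terminal value given $\cF_t$ is dominated by $\nu_t$, both on $H$ and off $H$. So the new martingale is admissible for the relaxed problem. By Lemmas~\ref{lem:up} and~\ref{lem:low}, its conditional reward on $H$ is strictly larger than that of $M$. By Step 1, $M$ is optimal for the relaxed problem, so $\bP(H)=0$.

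Now \eqref{eq:cramer} gives $Z_{\nu_t}\subset dL\,Z_{\rho_t}$ a.s. We compare support functions using \eqref{eq:supp} and take expectations. For every $e\in\bR^d$,
\[
\bE\left[\int|e\cdot(y-M_t)|\,\kappa_{M_1}(dy)\right]\le dL\ \bE\big[|e\cdot(M_1-M_t)|\big].
\]
The constant does not depend on $t$, and $M_t\to M_1$ in $L^1$ as $t\uparrow1$. Hence $\kappa_{M_1}=\delta_{M_1}$ a.s., that is, $M_1\sim\nu$. Thus $M$ is an optimiser for \eqref{eq:Dp}, and the relaxed problem has the same value.

\medskip\noindent\emph{Step 4: uniqueness in distribution.}
Let $M$ now be any optimiser of the relaxed problem. In Step 1, $\hat\sigma$ is a maximiser on $\cC$, so $\hat\sigma=\sigma^*$ and $\hat M_1\sim\nu$. By \eqref{eq:proj} and $\Law(M_1)\cx\nu$,
\[
\bE\big[|M_1-\hat M_1|^2\big]=\bE\big[|M_1|^2\big]-\int|y|^2d\nu\le0 .
\]
Therefore $M=M_0+\int\sigma^*dB$, which is a fixed adapted functional of $(M_0,B)$. This proves (i), and the last sentence of (ii).

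\medskip\noindent\emph{Step 5: necessity of \eqref{eq:fin}.}
Suppose that some admissible martingale has $R_0>-\infty$. By Step 1, there is $\sigma\in\cC$ with $R_0(\sigma)>-\infty$. Define $\rho_0$ and $\nu_0$ for its martingale as in Step 3. Then $\nu_0=\pi_\xi$ for a martingale kernel $\pi$ from $\mu$ to $\nu$, and $\Delta(\nu_0)\ge\Delta(\rho_0)$. Lemma~\ref{lem:up} at $t=0$ gives \eqref{eq:fin}.
\end{proof}

\begin{remark}
Allowing jumps does not change the solution. Consider a square integrable c\`adl\`ag martingale $M$, and define its reward through the density $a$ of the absolutely continuous part of $\langle M^c\rangle$. On an extension of the space, $M=M_0+\int a^{1/2}dB+J$, where the martingale $J$ starts at zero and is orthogonal to $B$. Then \eqref{eq:proj} still holds, and Steps 1 and 4 apply unchanged. So the optimiser of Theorem~\ref{thm:main} is also the only optimiser in this larger class.
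\end{remark}

\section{Structure of the optimiser}\label{sec:structure}

The remaining properties are consequences of uniqueness.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $\bQ$ be the optimal law on path space, and fix $t\in(0,1)$. Define $\bQ'$ by drawing the path on $[0,t]$ from $\bQ$, and then drawing the path on $[t,1]$ from $\bQ(\cdot\,|M_t)$. For $t\le r\le s$, the conditional expectation of $M_s$ under $\bQ'$, given the path up to time $r$, is
\[
\bE_\bQ\big[M_s\,\big|\,M_v,\ t\le v\le r\big]=M_r .
\]
It follows that $M$ is a $\bQ'$-martingale. Its restrictions to $[0,t]$ and to $[t,1]$ have the same laws under $\bQ'$ as under $\bQ$. So it is an It\^o martingale with the same marginals and the same reward, and uniqueness gives $\bQ'=\bQ$. This is the Markov property.

For a.e.\ $t$, the matrix $a_t$ is almost surely both the left and the right derivative of $\langle M\rangle$ at $t$. It is therefore measurable with respect to both the past and the future of $M$. These are conditionally independent given $M_t$, so $a_t=\bE[a_t|M_t]$. Conditioning on $(t,M_t)$ under $dt\otimes\bQ$ gives a jointly measurable function with $a_t=a(t,M_t)$ a.e. By Step 2 we may take it to be positive definite everywhere, and we set $\sigma=a^{1/2}$.
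\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
First take $N(x)=1+x_1+\dots+x_d$ and $\Phi(x)=x/N(x)$. By Lemma~\ref{lem:num}, the pair $(A_\dag\mu,A_\dag\nu)$ is non-degenerate. It is compactly supported, so Theorem~\ref{thm:main} applies to it with $p=1$. The bijection of Lemma~\ref{lem:num} multiplies all rewards by one constant. Hence $\mathbf P_{\mu,\nu}$ is finite and is attained by exactly one law.

This law is obtained from a Markov law by a Doob transform, followed by the injective map $\Phi^{-1}$, so it is Markov. Its covariance rate is again a function of time and position. The final assertion follows from the same bijection, applied with a general $A$.
\end{proof}

\section{Relations with other martingale interpolations}

The exponent in \eqref{eq:P} is forced by invariance. Suppose that a running reward $c(x,a)$ transforms as in \eqref{eq:inv}, that is,
\[
N(x)\,c\big(\Phi(x),\nabla\Phi\,a\,\nabla\Phi^\top\big)=|\det A|^{\frac1{d+1}}\,c(x,a)
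\]
whenever $N(x)>0$. For positive definite $a$, choose $N=1$ and an affine $\Phi$ sending $(x,a)$ to $(0,I)$. This gives $c(x,a)=c(0,I)(\det a)^{1/(2d+2)}$.

In dimension one, the inversion $S\mapsto1/S$ exchanges the arithmetic and geometric Bass martingales \cite{BLO24}, while it maps optimisers of \eqref{eq:P} to optimisers of \eqref{eq:P}. In particular, if both marginals are put--call symmetric, then uniqueness makes the whole optimal process invariant under this inversion.

For Bass martingales, the dual problem reduces to the heat equation. For \eqref{eq:P}, the formal dual equation says that $\partial_tv$ is a constant multiple of $(\det\nabla^2v)^{-1/(d+2)}$. This is the affine normal flow \cite{An96}, written for support functions, and Theorem~\ref{thm:game} corresponds to its self-similar solutions. We have not used this duality. In particular, for general marginals we prove only measurability of $\sigma(t,x)$. Its smoothness, and the attainment of the dual problem, are not established here.

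\end{document}
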